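\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bl}{\mathbf l}
\newcommand{\bze}{\mathbf 0}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Creg}{C_{\mathrm{reg}}}
\newcommand{\Cdio}{C_{\mathrm{dio}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbation series via Green's identity]{A short proof of convergence of perturbation series for unbounded monotone quasiperiodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

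\begin{abstract}
Kachkovskiy, Parnovski, and Shterenberg proved that the Rayleigh--Schr\"odinger series converges for Maryland-type quasiperiodic operators on $\ell^2(\Z^d)$ with small hopping. We give a short proof of their theorem, with the same local assumptions and the same quantitative bounds. Green's identity, applied to the formal eigenvector and its own lattice translate, yields a quadratic recurrence in which the small denominators are already compensated. Convergence then follows from one majorant estimate, without diagrams and without induction on scales.
\end{abstract}
\maketitle

\section{Introduction}

The operators studied in this paper act on $\ell^2(\Z^d)$ by
\begin{equation}
\label{eq_h}
(H(x_0)\psi)(\bn)=\ep\sum_{\bm\in\Z^d}\varphi_{\bn-\bm}\psi(\bm)+f(x_0+\bn\cdot\omega)\psi(\bn).
\end{equation}
The hopping sequence $\varphi\not\equiv0$ has finite support and satisfies $\varphi_{-\bn}=\overline{\varphi_{\bn}}$. We write $|\cdot|$ for the maximum norm on $\Z^d$ and fix $R\ge1$ such that $\varphi_{\bn}=0$ for $|\bn|>R$. The function $f$ is real, $1$-periodic, and continuous on $(-1/2,1/2)$, with
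$$
f(-1/2+0)=-\infty,\qquad f(1/2-0)=+\infty.
$$
The phase $x_0$ is {\it admissible}, meaning that $x_0\notin\Z+1/2+\Z^d\cdot\omega$. The frequency $\omega$ is {\it Diophantine}: for some $\Cdio,\tau>0$,
\begin{equation}
\label{eq_dio}
\|\bn\cdot\omega\|:=\dist(\bn\cdot\omega,\Z)\ge\Cdio|\bn|^{-\tau},\qquad \bn\in\Z^d\setminus\{\bze\}.
\end{equation}
These assumptions are in force throughout.

The prototype of \eqref{eq_h} is the exactly solvable Maryland model $f(x)=\tan(\pi x)$, see \cite{GFP,FP,Simon}. For a class of meromorphic monotone $f$ and small $\ep$, Bellissard, Lima, and Scoppola \cite{BLS} obtained Anderson localization by a KAM iteration. Kachkovskiy, Parnovski, and Shterenberg \cite{KPS} then discovered that the ordinary Rayleigh--Schr\"odinger series converges, even though the unperturbed eigenvalues are dense. Their hypothesis involves only the first derivative of $f$, and monotonicity is needed only near $x_0$. Their proof expands the coefficients over paths on an infinite graph, sorts the denominators into levels, groups the paths into equivalence classes, and extracts cancellations from each class by induction on the nesting of loops.

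Localization itself is now known for much rougher monotone potentials, by non-perturbative methods for $d=1$ \cite{JK,K} and by multi-scale schemes for all $d$ \cite{CSZ,KPS2,CSW}. Smoothness of the eigenvalues and eigenvectors in $\ep$ is studied in \cite{KPS3}. These works do not establish convergence of the series, and we know of no proof of the main theorem of \cite{KPS} other than the original one.

The purpose of this paper is to give a short proof of that theorem. Write $V_{\bn}=f(x_0+\bn\cdot\omega)-f(x_0)$, and let $\psi$ be the formal eigenvector. There are two steps.
\begin{itemize}
\item We pair $\psi$ with its translate $\psi(\cdot+\bn)$ over the box $|\bm|\le|\bn|/2$. Green's identity expresses $V_{\bn}\psi(\bn)$ as a bulk sum plus a boundary sum, both quadratic in $\psi$. The eigenvalue drops out.
\item Both sums can be divided by the small denominator $V_{\bn}$. Each bulk term contains a difference $V_{\bm}-V_{\bm+\bn}$, which is small together with $V_{\bn}$. Each boundary term contains two values of $\psi$ at distance at least $|\bn|/2-R$ from the origin, so that a polynomial weight is gained twice and spent once.
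\end{itemize}
The result is a closed quadratic inequality for the norms of the coefficients, with constants independent of the order.

The statement of the theorem, the notion of regularity, and the insight that a small denominator is compensated by the difference between a term and its translate all belong to \cite{KPS}. Cancellations in a small denominator series were first exploited by Eliasson \cite{Eliasson}. Deriving them from an identity that expresses translation symmetry is an idea known in classical KAM theory from Bricmont, Gaw\c{e}dzki, and Kupiainen \cite{BGK}, where it is part of a renormalization scheme. Polynomial weights were used for operators \eqref{eq_h} within a Nash--Moser iteration by Shi \cite{Shi}. Green's identity and the method of majorants are classical. What appears to be new is the recurrence of Lemma \ref{lem_green}, and the fact that it can be estimated in one fixed norm. No result of the papers just cited is used in the proofs.

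\section{The perturbation series and the results}

\subsection{The formal series}
Let $V$ be the operator of multiplication by a real sequence $\{V_{\bn}\}_{\bn\in\Z^d}$ with $V_{\bn}\ne V_{\bze}$ for $\bn\ne\bze$. Let $\Phi$ be the operator of convolution with $\varphi$, and let $\{e_{\bn}\}$ be the standard basis. The {\it Rayleigh--Schr\"odinger series started at $\bze$} is the pair of formal power series
\begin{equation}
\label{eq_series}
\la=\sum_{k\ge0}\ep^k\la_k,\qquad \psi=\sum_{k\ge0}\ep^k\psi_k
\end{equation}
determined by
\begin{equation}
\label{eq_eigen}
(V+\ep\Phi)\psi=\la\psi,\qquad \la_0=V_{\bze},\qquad \psi_0=e_{\bze},\qquad \psi_k(\bze)=0\ \text{ for }k\ge1.
\end{equation}
Equivalently, for $k\ge1$ and $\bn\ne\bze$,
\begin{equation}
\label{eq_usual}
\la_k=(\Phi\psi_{k-1})(\bze),\qquad
(V_{\bn}-V_{\bze})\psi_k(\bn)=-(\Phi\psi_{k-1})(\bn)+\sum_{j=1}^{k-1}\la_j\psi_{k-j}(\bn).
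\end{equation}
The series started at any other site is defined in the same way. Adding a constant to $V$ changes only $\la_0$.

Denote by $\dist_\varphi(\bn,\bze)$ the least number of vectors from the support of $\varphi$ whose sum is $\bn$ (or $+\infty$ if there is no such sum). Induction in \eqref{eq_usual} gives
\begin{equation}
\label{eq_support}
\psi_k(\bn)=0\quad\text{for}\quad k<\dist_\varphi(\bn,\bze).
\end{equation}
In particular, each $\psi_k$ has finite support.

\subsection{Overview of the results}
The meromorphic case can be stated without further definitions.

\begin{thm}
\label{th_mero}
Assume that $f$ extends meromorphically to a neighborhood of $\R$ and that $f'>0$ on $(-1/2,1/2)$. Then there is $\ep_0=\ep_0(f,\varphi,\Cdio,\tau)>0$ with the following property. For $-\ep_0<\ep<\ep_0$ and every admissible $x_0$, the series for $H(x_0)$ started at each site of $\Z^d$ converge, and the resulting eigenvectors form an orthogonal basis of $\ell^2(\Z^d)$.
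\end{thm}

This is \cite[Theorem 2.1]{KPS}, where ``strictly increasing'' has to be understood as $f'>0$, in accordance with \cite[Remark 5.1]{KPS}. The rest of the paper contains the following.
\begin{enumerate}
\item The main result is Theorem \ref{th_main}, which is \cite[Theorem 5.11]{KPS}. It assumes regularity of $f$ at the single point $x_0$ and gives a radius of convergence proportional to $\Creg^{-1/2}$, uniformly in the energy. Its proof consists of Sections 3 and 4, which apply to general potentials, and Lemma \ref{lem_reg}.
\item Monotonicity of the eigenvalue in the phase and completeness of the eigenvectors are obtained in Corollaries \ref{cor_mono} and \ref{cor_complete}. Theorem \ref{th_mero} follows from them.
\item Section 6, which is independent of the proof, shows that Theorem \ref{th_mero} fails for a strictly increasing meromorphic $f$ with a critical point.
\end{enumerate}
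We do not revisit the further applications and extensions in \cite{KPS} (energy windows, long range hopping, flat segments).

\section{A quadratic representation of the perturbation series}

In this section and the next, $V_{\bze}=0$. A bar over a formal series conjugates its coefficients and leaves $\ep$ unchanged. Let $\chi_{\bn}$ be the indicator function of the box $\{\bm\colon|\bm|\le|\bn|/2\}$.

\begin{lem}
\label{lem_green}
The coefficients $\la_k$ are real. For every $\bn\ne\bze$, the following identity of formal series holds:
\begin{multline}
\label{eq_green}
V_{\bn}\psi(\bn)=\sum_{0<|\bm|\le|\bn|/2}(V_{\bm}-V_{\bm+\bn})\,\overline\psi(\bm)\psi(\bm+\bn)\\
+\ep\sum_{\bm,\bl\in\Z^d}\bigl(\chi_{\bn}(\bl)-\chi_{\bn}(\bm)\bigr)\varphi_{\bm-\bl}\,\overline\psi(\bm)\psi(\bl+\bn).
\end{multline}
\end{lem}

\begin{proof}
Write \eqref{eq_eigen} at the site $\bm+\bn$, and its conjugate at the site $\bm$:
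\begin{align*}
(V_{\bm+\bn}-\la)\psi(\bm+\bn)+\ep\sum_{\bl}\varphi_{\bm-\bl}\psi(\bl+\bn)&=0,\\
(V_{\bm}-\overline\la)\overline\psi(\bm)+\ep\sum_{\bl}\varphi_{\bl-\bm}\overline\psi(\bl)&=0.
\end{align*}
Let $\chi$ be any function on $\Z^d$. Multiply the first line by $\chi(\bm)\overline\psi(\bm)$ and the second by $\chi(\bm)\psi(\bm+\bn)$, subtract, and sum over $\bm$. At each order in $\ep$, the sums are finite. After interchanging $\bm$ and $\bl$ in the double sum coming from the second line, we get
\begin{multline*}
\sum_{\bm}\chi(\bm)(V_{\bm+\bn}-V_{\bm}+\overline\la-\la)\overline\psi(\bm)\psi(\bm+\bn)\\
=\ep\sum_{\bm,\bl}\bigl(\chi(\bl)-\chi(\bm)\bigr)\varphi_{\bm-\bl}\overline\psi(\bm)\psi(\bl+\bn).
\end{multline*}
For $\bn=\bze$ and $\chi\equiv1$, this says that $(\overline\la-\la)\sum_{\bm}\overline\psi(\bm)\psi(\bm)=0$. The second factor has constant term $1$, so $\overline\la=\la$. Now take $\bn\ne\bze$ and $\chi=\chi_{\bn}$. The term $\bm=\bze$ on the left equals $V_{\bn}\psi(\bn)$, and \eqref{eq_green} follows.
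\end{proof}

In the first sum of \eqref{eq_green}, both $\bm$ and $\bm+\bn$ are non-zero, so neither $\overline\psi(\bm)$ nor $\psi(\bm+\bn)$ has a constant term. Thus \eqref{eq_green} is a recurrence: it expresses $\psi_k$ through $\psi_0,\ldots,\psi_{k-1}$.

\section{Small denominator estimates}

\subsection{The weights}
For a number or a lattice vector $s$, put $\br{s}=\max\{1,|s|\}$. Let $\delta_{\bn}=\min\{1,|V_{\bn}|\}$, so that $|V_{\bn}|=\delta_{\bn}\br{V_{\bn}}$. In this section we assume that, for some $A,\kappa\ge1$ and all $\bn\in\Z^d$, $\bm\in\Z^d\setminus\{\bze\}$,
\begin{itemize}
\item[(v1)] $\max\{\delta_{\bn},\delta_{\bm+\bn}\}\ge A^{-1}|\bm|^{-\tau}$;
\item[(v2)] $|V_{\bm+\bn}-V_{\bm}|\le2\kappa^2\delta_{\bn}\br{V_{\bm}}\br{V_{\bm+\bn}}$.
\end{itemize}
The first condition keeps small denominators apart. The second says that translation by a small denominator barely changes the potential. Define $w_{\bze}=1$ and
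$$
h_{\bn}=\min\{\kappa,\delta_{\bn}^{-1}\},\qquad w_{\bn}=\frac{|\bn|^{3\tau}\br{V_{\bn}}}{h_{\bn}}\qquad\text{for }\bn\ne\bze.
$$
Since $\delta_{\bze}=0$, condition (v1) gives $1\le h_{\bn}\le\delta_{\bn}^{-1}\le A|\bn|^\tau$ for $\bn\ne\bze$. Therefore
\begin{equation}
\label{eq_w_lower}
w_{\bn}\ge A^{-1}\br{\bn}^{2\tau}\br{V_{\bn}}\qquad\text{for all }\bn\in\Z^d.
\end{equation}

\begin{lem}
\label{lem_weights}
Let $C=2A^3(4R)^{4\tau}$ and $\bn\ne\bze$.
\begin{enumerate}
\item If $0<|\bm|\le|\bn|/2$, then $\dfrac{w_{\bn}}{|V_{\bn}|}\,|V_{\bm}-V_{\bm+\bn}|\le C\kappa\,w_{\bm}w_{\bm+\bn}$.
\item If $\chi_{\bn}(\bl)\ne\chi_{\bn}(\bm)$ and $|\bm-\bl|\le R$, then $\dfrac{w_{\bn}}{|V_{\bn}|}\le C\,w_{\bm}w_{\bl+\bn}$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $w_{\bn}/|V_{\bn}|=|\bn|^{3\tau}/(h_{\bn}\delta_{\bn})$.

(1) Combining (v2) with the trivial bound $|V_{\bm}-V_{\bm+\bn}|\le2\br{V_{\bm}}\br{V_{\bm+\bn}}$, and using $\delta_{\bn}\le1$, we have
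$$
\delta_{\bn}^{-1}|V_{\bm}-V_{\bm+\bn}|\le2\min\{\kappa^2,\delta_{\bn}^{-1}\}\br{V_{\bm}}\br{V_{\bm+\bn}}\le2h_{\bn}^2\br{V_{\bm}}\br{V_{\bm+\bn}}.
$$
Hence the left hand side of (1) is at most
$$
2|\bn|^{3\tau}h_{\bn}\br{V_{\bm}}\br{V_{\bm+\bn}}
=2\left(\frac{|\bn|}{|\bm+\bn|}\right)^{3\tau}\frac{h_{\bm}h_{\bn}h_{\bm+\bn}}{|\bm|^{3\tau}}\,w_{\bm}w_{\bm+\bn}.
$$
Here $|\bn|\le2|\bm+\bn|$ and $h_{\bm}\le A|\bm|^\tau$. By (v1), one of the numbers $h_{\bn}$, $h_{\bm+\bn}$ is at most $A|\bm|^\tau$, and the other is at most $\kappa$. So the coefficient of $w_{\bm}w_{\bm+\bn}$ is at most $2^{3\tau+1}A^2\kappa\le C\kappa$.

(2) Both $|\bm|$ and $|\bl|$ differ from $|\bn|/2$ by at most $R$. Thus $|\bm|$ and $|\bl+\bn|$ are at least $|\bn|/2-R$, which gives $|\bn|\le4R\br{\bm}$ and $|\bn|\le4R\br{\bl+\bn}$. By \eqref{eq_w_lower},
\[
\frac{w_{\bn}}{|V_{\bn}|}\le A|\bn|^{4\tau}\le A(4R)^{4\tau}\br{\bm}^{2\tau}\br{\bl+\bn}^{2\tau}\le A^3(4R)^{4\tau}w_{\bm}w_{\bl+\bn}.\qedhere
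\]
\end{proof}

\subsection{The majorant}

\begin{prop}
\label{prop_majorant}
Assume {\rm(v1)} and {\rm(v2)}, and let $r=(16C^2\kappa\|\varphi\|_1)^{-1}$. Then
\begin{equation}
\label{eq_majorant}
\sum_{k\ge1}r^k\sum_{\bn\in\Z^d}\br{V_{\bn}}|\psi_k(\bn)|\le\frac1{4\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Let $a_k=\sum_{\bn}w_{\bn}|\psi_k(\bn)|$. These numbers are finite, and $a_0=1$. For $k\ge1$, take the coefficient of $\ep^k$ in \eqref{eq_green}, multiply by $w_{\bn}/|V_{\bn}|$, and apply Lemma \ref{lem_weights} to each term. Then sum over $\bn\ne\bze$, using $(\bm,\bm+\bn)$ and $(\bm,\bm-\bl,\bl+\bn)$ as independent summation variables in the two sums. The result is
\begin{equation}
\label{eq_ak}
a_k\le C\kappa\sum_{j=1}^{k-1}a_ja_{k-j}+C\|\varphi\|_1\sum_{j=0}^{k-1}a_ja_{k-1-j}.
\end{equation}
For $S_N=\sum_{k=1}^Na_kr^k$, this implies
$$
S_N\le C\kappa S_{N-1}^2+C\|\varphi\|_1r(1+S_{N-1})^2,\qquad S_0=0.
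$$
Put $\sigma=(2C\kappa)^{-1}\le1$. If $S_{N-1}\le\sigma$, then each of the two terms on the right is at most $\sigma/2$. Hence $S_N\le\sigma$ for all $N$. By \eqref{eq_w_lower}, the left hand side of \eqref{eq_majorant} is at most $A\sigma\le1/(4\kappa)$.
\end{proof}

\begin{rem}
The factors $h_{\bn}$ serve only to reach the power of $\Creg$ stated in \cite{KPS}. With the plain weights $|\bn|^{3\tau}\br{V_{\bn}}$, part (1) of Lemma \ref{lem_weights} is immediate from (v2), with $\kappa^2$ in place of $\kappa$.
\end{rem}

\section{Convergence for quasiperiodic operators}

\subsection{Regular points}
We recall the hypothesis of \cite[Section 5.1]{KPS}. Fix $x_0\in(-1/2,1/2)$ and put $F=f-f(x_0)$. The function $f$ is {\it $\Creg$-regular at $x_0$} if the following three conditions hold.
\begin{itemize}
\item[(cr0)] The set $\{x\in(-1/2,1/2)\colon|F(x)|<2\}$ is an interval $(a,b)$, which $F$ maps bijectively onto $(-2,2)$.
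\item[(cr1)] With $D_{\min}(x_0)=\inf_{(a,b)}f'$, one has $f'\le\Creg D_{\min}(x_0)$ on $(a,b)$.
\item[(cr2)] Let $(a_1,b_1)\subset(a,b)$ be the interval on which $|F|<1$. The function $g=-1/F$, extended continuously by $g(1/2)=0$, satisfies $|g'|\le\Creg D_{\min}(x_0)$ on $(b_1,a_1+1)$.
\end{itemize}
Where a derivative does not exist, the conditions refer to all derivative numbers. By Dini's classical theorem, the same bounds then hold for the difference quotients on the respective intervals. We will have $D_{\min}(x_0)\ge1$, and so $\Creg\ge1$ by (cr1).

\begin{lem}
\label{lem_reg}
Let $f$ be $\Creg$-regular at $x_0$, with $D_{\min}(x_0)\ge1$. Put $\delta(t)=\min\{1,|F(x_0+t)|\}$. Whenever the values of $F$ involved are finite,
\begin{equation}
\label{eq_reg}
\delta(t)\ge\|t\|,\qquad |F(x+t)-F(x)|\le2\Creg\,\delta(t)\br{F(x)}\br{F(x+t)}.
\end{equation}
\end{lem}

\begin{proof}
Both inequalities are trivial if $\delta(t)=1$. Let $\delta(t)<1$, and write $D=D_{\min}(x_0)$. Then $x_0+t\in(a,b)+\Z$, so $\delta(t)\ge D\|t\|$. This gives the first inequality.

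Consider $\theta=\arctan F$ as a map from $\R/\Z$ to $\R/\pi\Z$, with $\theta(1/2)=\pi/2$. By (cr1), it is $\Creg D$-Lipschitz on $(a,b)$. On $(b_1,a_1+1)$ we have $\theta=\pi/2+\arctan g$ modulo $\pi$, so the same is true there by (cr2). These two open arcs cover $\R/\Z$, and therefore $\theta$ is $\Creg D$-Lipschitz on the whole circle. Consequently,
$$
\frac{|F(x+t)-F(x)|}{\sqrt{1+F(x)^2}\sqrt{1+F(x+t)^2}}=|\sin(\theta(x+t)-\theta(x))|\le\Creg D\|t\|\le\Creg\,\delta(t).
$$
It remains to note that $\sqrt{1+s^2}\le\sqrt2\,\br{s}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{th_main}
There is $\gamma=\gamma(\Cdio,\tau,R)>0$ with the following property. Let $x_0\in(-1/2,1/2)$ be admissible, and let $f$ be $\Creg$-regular at $x_0$, with $D_{\min}(x_0)\ge1$. Put
$$
r=\frac{\gamma}{\sqrt{\Creg}\,\|\varphi\|_1}.
$$
Then the series \eqref{eq_series} for $H(x_0)$ is well defined, and
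\begin{equation}
\label{eq_lambda_bound}
|\la_k|\le r^{-k}=\Creg^{k/2}\|\varphi\|_1^k\gamma^{-k},\qquad k\ge1.
\end{equation}
For all complex $\ep$ with $|\ep|<r$, both series converge absolutely, the series for $\psi$ in $\ell^1(\Z^d)\subset\ell^2(\Z^d)$. The sum $\psi$ lies in the domain of $H(x_0)$, and
\begin{equation}
\label{eq_decay}
H(x_0)\psi=\la\psi,\qquad |\psi(\bn)|\le(|\ep|/r)^{\dist_\varphi(\bn,\bze)}.
\end{equation}
Moreover,
\begin{equation}
\label{eq_close}
|\la-f(x_0)|\le\frac14,\qquad \sum_{\bn\ne\bze}\br{f(x_0+\bn\cdot\omega)-f(x_0)}\,|\psi(\bn)|\le\frac1{4\sqrt{\Creg}}.
\end{equation}
\end{thm}

Since $\|\varphi\|_1\le C_{\dist}\|\varphi\|_\infty$ with $C_{\dist}=(2R+1)^d$, and the least possible $R$ is determined by $\dist_\varphi$, the bounds \eqref{eq_lambda_bound} and \eqref{eq_decay} give those of \cite[Theorem 5.11]{KPS}.

\begin{proof}
Subtract $f(x_0)$ from the potential, so that $V_{\bn}=F(x_0+\bn\cdot\omega)$ and $\delta_{\bn}=\delta(\bn\cdot\omega)$. By \eqref{eq_reg} and \eqref{eq_dio}, for $\bm\ne\bze$,
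$$
\delta_{\bn}+\delta_{\bm+\bn}\ge\|\bn\cdot\omega\|+\|(\bm+\bn)\cdot\omega\|\ge\|\bm\cdot\omega\|\ge\Cdio|\bm|^{-\tau}.
$$
Thus (v1) holds with $A=2/\Cdio\ge1$. In particular, $V_{\bm}\ne0$ for $\bm\ne\bze$, and the series is well defined. The second inequality in \eqref{eq_reg}, with $x=x_0+\bm\cdot\omega$ and $t=\bn\cdot\omega$, is (v2) with $\kappa=\sqrt{\Creg}$. Hence \eqref{eq_majorant} holds if we choose $\gamma=(16C^2)^{-1}$.

By \eqref{eq_usual} and \eqref{eq_majorant},
$$
\sum_{k\ge1}|\la_k|r^k\le r\|\varphi\|_\infty\sum_{k\ge0}r^k\|\psi_k\|_1\le\frac1{16}\cdot\frac54<\frac14.
$$
Together with \eqref{eq_majorant}, this proves \eqref{eq_lambda_bound}, \eqref{eq_close}, and absolute convergence. The series for $V\psi$ also converges absolutely in $\ell^1(\Z^d)$, and $\Phi$ is bounded on this space. So $\psi$ is in the domain of $V$, and the formal equation \eqref{eq_eigen} holds for the sums. Finally, the bound in \eqref{eq_decay} is trivial for $\bn=\bze$, and for $\bn\ne\bze$ it follows from \eqref{eq_support} and $\sum_{k\ge1}r^k|\psi_k(\bn)|\le1$.
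\end{proof}

In the two corollaries below, $\ep\in(-r,r)$ is fixed. We denote by $\la(x)$ and $\psi(x)=\psi(x;\cdot)$ the sums provided by Theorem \ref{th_main} at the phase $x$.

\begin{cor}
\label{cor_mono}
Let $x\ne y$ be two phases satisfying the assumptions of Theorem \ref{th_main} with the same $\Creg$. Then
$$
\frac12\le\frac{\la(y)-\la(x)}{f(y)-f(x)}\le\frac32.
$$
In particular, on an interval where $f$ is $\Creg$-regular with $D_{\min}\ge1$ at every point, $\la(\cdot)$ extends to a continuous strictly increasing function.
\end{cor}

\begin{proof}
Let $s=f(y)-f(x)$, which is non-zero by (cr0). If $|s|\ge1$, the claim follows from the first bound in \eqref{eq_close}. Let $|s|<1$. Pairing the two eigenvalue equations, we find
$$
(\la(y)-\la(x))\langle\psi(y),\psi(x)\rangle=s+\sum_{\bm\ne\bze}\bigl(f(y+\bm\cdot\omega)-f(x+\bm\cdot\omega)\bigr)\psi(y;\bm)\overline{\psi(x;\bm)}.
$$
Lemma \ref{lem_reg}, applied at the regular point $x$ with $t=y-x$, and the inequality $\br{u+s}\le2\br{u}$ give
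$$
|f(y+\bm\cdot\omega)-f(x+\bm\cdot\omega)|\le4\Creg|s|\,\br{f(x+\bm\cdot\omega)-f(x)}\br{f(y+\bm\cdot\omega)-f(y)}.
$$
By \eqref{eq_close}, the sum over $\bm\ne\bze$ is at most $|s|/4$ in absolute value, and $|\langle\psi(y),\psi(x)\rangle-1|\le1/16$. Hence the real number $(\la(y)-\la(x))/s$ differs from $1$ by at most $1/3$. The last claim follows because $f$ is continuous and strictly increasing on the interval, and admissible phases are dense.
\end{proof}

\begin{cor}
\label{cor_complete}
Let $f$ be $\Creg$-regular with $D_{\min}\ge1$ at every point of $(-1/2,1/2)$, and let $x_0$ be admissible. Then the vectors
$$
\psi[\bn]=\psi(x_0+\bn\cdot\omega;\,\cdot-\bn),\qquad\bn\in\Z^d,
$$
form an orthogonal basis of eigenvectors of $H(x_0)$. The spectrum of $H(x_0)$ is pure point and simple.
\end{cor}

\begin{proof}
Translation by $\bn$ intertwines $H(x_0+\bn\cdot\omega)$ and $H(x_0)$. Therefore $\psi[\bn]$ is the sum of the series for $H(x_0)$ started at $\bn$, and it is an eigenvector with eigenvalue $\la(x_0+\bn\cdot\omega)$. These eigenvalues are distinct by Corollary \ref{cor_mono}, so the eigenvectors are orthogonal. By \eqref{eq_close}, the operator $U\colon e_{\bn}\mapsto\psi[\bn]$ on $\ell^1(\Z^d)$ satisfies $\|U-I\|\le1/4$, and is therefore invertible. Thus the span of the vectors $\psi[\bn]$ is dense in $\ell^1(\Z^d)$, and hence in $\ell^2(\Z^d)$.
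\end{proof}

\begin{proof}[Proof of Theorem \ref{th_mero}]
Let $p\ge1$ be the order of the pole of $f$ at $1/2$. The function $f'/(1+|f|)^{1+1/p}$ is continuous and positive on $(-1/2,1/2)$, and has finite positive limits at the endpoints. So it lies between two positive constants. After dividing $H(x_0)$ by a constant, which rescales $f$ and $\ep$, we may assume that $f'\ge1$. Since $1+|f(x)|\le(1+|f(y)|)(1+|f(x)-f(y)|)$ and $1+1/p\le2$, there is $M$ such that
$$
f'(x)\le Mf'(y)(1+|f(x)-f(y)|)^2,\qquad x,y\in(-1/2,1/2).
$$
As noted in \cite[Remark 5.1]{KPS}, such a bound implies regularity at every point. Indeed, (cr0) follows from monotonicity. Let $y\in(a,b)$. For $x\in(a,b)$ we have $f'(x)\le25Mf'(y)$, and for $|F(x)|\ge1$ we have
$$
|g'(x)|=\frac{f'(x)}{F(x)^2}\le Mf'(y)\frac{(3+|F(x)|)^2}{F(x)^2}\le16Mf'(y).
$$
Taking the infimum over $y$ gives (cr1) and (cr2) with $\Creg=25M$. Now apply Theorem \ref{th_main} and Corollary \ref{cor_complete}.
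\end{proof}

\section{An example: monotone potential with a critical point}

The following example shows that the condition $f'>0$ in Theorem \ref{th_mero} cannot be relaxed to strict monotonicity. We use Carath\'eodory's inequality: if $P(\ep)=\sum P_k\ep^k$ is holomorphic and $\operatorname{Re}P\ge0$ for $|\ep|<\rho$, then $|P_k|\le2\rho^{-k}\operatorname{Re}P_0$ for $k\ge1$.

\begin{prop}
Let $d=1$, $f(x)=\tan^3(\pi x)$, $x_0=0$, $\varphi_{\pm1}=1$, and $\varphi_n=0$ otherwise. There is no $\ep_0>0$ such that, for all $0<\ep<\ep_0$, the eigenvalue and eigenvector series started at every site $n\in\Z$ converge, the latter in $\ell^2(\Z)$.
\end{prop}

\begin{proof}
Suppose that such $\ep_0$ exists. The sums $\la^{n}(\ep)$, $\psi^{n}(\ep)$ are then holomorphic for $|\ep|<\ep_0$ and satisfy the eigenvalue equation. Since $V$ is self-adjoint and $\|\Phi\|=2$, we have $|\operatorname{Im}\la^n|\le2\ep_0$. Carath\'eodory's inequality for $2\ep_0+i\la^n$ gives
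\begin{equation}
\label{eq_apriori}
|\la^n(\ep)-f(n\omega)|\le4\ep_0\qquad\text{for }|\ep|\le\ep_0/2.
\end{equation}

Let $u_n=\la^n-\la^0$ for $n\ne0$. The operator $H(0)$ is symmetric for the bilinear form $B(\xi,\eta)=\sum_m\xi(m)\eta(m)$, so $u_nB(\psi^n,\psi^0)=0$. Since $u_n(0)\ne0$, analyticity gives $B(\psi^n,\psi^0)\equiv0$. Choose $0<\rho\le\ep_0/2$ such that $B(\psi^0,\psi^0)\ne0$ for $|\ep|<\rho$. Then $\psi^n$ and $\psi^0$ are linearly independent throughout this disc. For $\ep\ne0$, two $\ell^2$ solutions with the same eigenvalue have zero Wronskian and are proportional. Therefore $u_n$ has no zeros in the disc $|\ep|<\rho$.

Now let $n$ run through a sequence for which $n\omega\equiv t\pmod 1$ with $0\ne t\to0$. By \eqref{eq_apriori}, eventually $|u_n|\le M:=1+8\ep_0$ in the disc. By \eqref{eq_usual},
$$
u_n(\ep)=f(t)+\ep^2(q(t)-q(0))+O(\ep^3),\qquad q(x)=\sum_{\pm}\frac1{f(x)-f(x\pm\omega)}.
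$$
Carath\'eodory's inequality for the coefficient of $\ep^2$ in $\log(M/u_n)$ yields
$$
\frac{|q(t)-q(0)|}{|f(t)|}\le\frac2{\rho^2}\log\frac M{|f(t)|}.
$$
But $q'(0)=2f'(\omega)/f(\omega)^2>0$ and $f(t)\sim\pi^3t^3$. The left hand side thus grows like $t^{-2}$, while the right hand side grows like $\log(1/|t|)$. This is a contradiction.
\end{proof}

\end{document}
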